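# The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface, by small deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of O'Grady's theorem on moduli spaces of stable sheaves with primitive first Chern class on a K3 surface. Such a space is an irreducible symplectic variety, and its $H^2$ is the orthogonal complement of the Mukai vector. We join the moduli space to a Hilbert scheme of points by isomorphisms and arbitrarily small deformations. The proof uses no elliptic fibrations, no birational maps, and no global results on periods or moduli of K3 surfaces.

Mukai [M2, M3] described the second cohomology of moduli spaces of sheaves on a K3 surface when the dimension is two, or the rank is at most two. O'Grady [O] established this description in every rank, for primitive first Chern class, through a long study of sheaves on an elliptic K3. The shortest later proof known to us is Yoshioka's [Y1, §§2–3]. It also passes through an elliptic K3, using the connectedness of the moduli space of polarized K3 surfaces. It then builds a birational map out of a rigid bundle and controls that map by a Brill–Noether stratification. The proofs for arbitrary primitive Mukai vectors [Y2, Bo] combine global deformations with Fourier–Mukai transforms or Bridgeland stability. In this paper we show that for O'Grady's theorem one never has to leave a small neighborhood of the given surface.

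**Statement of the results.**

Let $S$ be a complex projective K3 surface. We identify line bundles with their Chern classes, and we write elements of $H^*(S)=H^0\oplus H^2\oplus H^4$ as triples. The Mukai pairing is
$$\langle (r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's .$$
Declaring $H^0$ and $H^4$ to be of type $(1,1)$ makes $H^*(S;\mathbb Z)$ a Hodge structure of weight two. With $\omega=(0,0,1)$, the Mukai vector of a sheaf $F$ is
$$v(F)=ch(F)(1+\omega)=(\operatorname{rk}F,\ c_1(F),\ \chi(F)-\operatorname{rk}F).$$

Let $v=(r,c,s)$ be integral, with $r>0$ and $c\in\operatorname{Pic}(S)$, and let $H$ be ample. We denote by $\mathcal M_v(H)$ the projective moduli space of Gieseker $H$-semistable torsion-free sheaves with Mukai vector $v$. As in [O], we call $H$ *$v$-stabilizing* if all these sheaves are slope-stable. Then $\mathcal M_v(H)$ is smooth and carries a symplectic form [M1].

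There is also a *quasi-tautological family* [M2, Th. A.5]. This is a sheaf $\mathcal F$ on $S\times\mathcal M_v(H)$, flat over $\mathcal M_v(H)$, whose fiber over $[F]$ is $F^{\oplus\sigma}$ for a fixed $\sigma>0$. Let $\rho$ be the projection to $\mathcal M_v(H)$, let $*$ act by $(-1)^i$ on $H^{2i}$, and let $[\ ]_3$ denote the component in $H^6$. The *Mukai map*
$$\theta_v\colon v^\perp\to H^2(\mathcal M_v(H);\mathbb C),\qquad \theta_v(\alpha)=\tfrac1\sigma\,\rho_*\left[ch(\mathcal F)^*(1+\omega)\alpha\right]_3$$
does not depend on $\mathcal F$.

**(1) Main Theorem.** *Assume that no prime divides both $r$ and $c$; this holds if $c$ is primitive. Assume that $\langle v,v\rangle=2n-2>0$, and let $H$ be $v$-stabilizing. Then:*

1. *$\mathcal M_v(H)$ is a non-empty irreducible symplectic variety, deformation equivalent to the Hilbert scheme $T^{[n]}$ of a projective K3 surface $T$.*
2. *$\theta_v$ is an isomorphism of integral Hodge structures, and it takes Mukai's form to Beauville's form.*

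This contains the Main Theorem of [O], where $c$ is primitive and $T^{[n]}$ is replaced by a birational model. For generic $H$ the sharper form above is due to Huybrechts [H1] and Yoshioka [Y1].

**Comments.**

- The proof rests on two operations. Small deformations and a twist allow us to replace $s$ by any positive integer, keeping $r$ and $n$ fixed. A reflection exchanges $r$ and $s$, and it is an isomorphism when $r+s\ge n$. Thus we reach rank one along the path
$$(r,s)\to(r,n)\to(n,r)\to(n,1)\to(1,n).$$

- The new point is the way the first operation is obtained. Arbitrarily near $S$ we find a surface with a second polarization $\ell\equiv c \pmod r$, of prescribed degree, which no wall separates from $c$. Using density in place of connectedness goes back to Kodaira's proof that all K3 surfaces are deformation equivalent. Density theorems for such Noether–Lefschetz loci are in [AV, MM, MP]. We do not quote them: one explicit Eichler transvection gives both the density and the absence of walls.

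- The second operation is known. The reflection comes from Mukai and Tyurin. That it is an isomorphism when the Brill–Noether loci are empty is due to Markman ([Mk1], [Mk2, §7.4]). We give a direct proof, whose first step is a special case of Yoshioka's lemma in [Y1, §2]. Making $s$ large before reflecting is a device of Yoshioka, used also in [PR]. Twisting until $c$ can serve as the polarization comes from [GH, O].

- Besides textbook facts, we use the existence and smoothness of relative moduli spaces, local Torelli for K3 surfaces, Bogomolov's inequality, and Beauville's results on $T^{[n]}$ and on his quadratic form. Each is stated where it is needed.

**Plan of the paper.** Section I constructs the two operations, and Section II deduces the theorem. The Appendix proves the usual lemma on walls. It also proves a non-emptiness statement, which is needed only when $H$ lies on a wall.

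## I. Two operations on moduli spaces.

Fix $n\ge2$. A *triple* $(S,H,v)$ always satisfies the hypotheses of Theorem (1); for the moment its moduli space might be empty. When $H=c$ we write the triple as $(S;r,c,s)$. Let $\sim$ be the equivalence relation on triples generated by the following steps.

- *Isomorphism.* There is an isomorphism of the moduli spaces, and an isometry $g$ of the integral Mukai lattices with $g(v)=v'$, under which $\theta_{v'}\circ g=\pm\theta_v$.
- *Deformation.* The surfaces and the moduli spaces are fibers of smooth projective families over a ball, and the Mukai vector and the Mukai map are locally constant.

*If Theorem (1) holds for a triple, it holds for every equivalent triple.* Indeed the topology, $h^{2,0}$ and Beauville's form [B, Th. 5] are constant in such families. Moreover $\theta_v$ always respects Hodge types, because $ch(\mathcal F)$ is algebraic.

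In this section we prove two results.

**(I.0.1) Proposition.** *Let $(S;r,c,s)$ be a triple and $s'\ge1$ an integer. There is a K3 surface $T$, with $\operatorname{Pic}(T)$ generated by an ample class $\ell$, such that $(S;r,c,s)\sim(T;r,\ell,s')$.*

**(I.0.2) Proposition.** *Let $(T;r,\ell,s)$ be a triple with $\operatorname{Pic}(T)=\mathbb Z\ell$. If $s\ge1$ and $r+s\ge n$, then $(T;r,\ell,s)\sim(T;s,\ell,r)$.*

### I.1. Preliminaries.

**The Mukai map.** Let $u=(u_0,u_1,u_2)$ be the Künneth component of $\frac1\sigma ch(\mathcal F)(1+\omega)$ in $H^*(S)\otimes H^2(\mathcal M_v(H))$. The operation $*$ changes it to $(-u_0,u_1,-u_2)$. Therefore
$$\theta_v(\alpha)=\langle u,\alpha\rangle,\qquad u_0+u_2=\tfrac1\sigma\, c_1(\rho_!\mathcal F),\tag{I.1.1}$$
the second equality being Grothendieck–Riemann–Roch.

**Polarizations.** Put $K=r^2(2n-2+2r^2)$, and note that $K>2$. A *wall* is a hyperplane $\xi^\perp\subset\operatorname{Pic}(S)_{\mathbb R}$, where $\xi\in\operatorname{Pic}(S)$ and $-K\le\xi^2<0$. An ample class is *generic* if it lies on no wall. Walls are locally finite in the ample cone, because the quadratic form $2(\xi\cdot H)^2/H^2-\xi^2$ is positive definite and varies continuously with $H$. The next lemma is standard (compare [O, §IV], [HL, §4.C]); we prove it in the Appendix.

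**(I.1.2) Lemma.** *Let $F$ be torsion-free, with $v(F)=v$ as in Theorem (1).*

1. *If $H$ is generic and $F$ is $H$-slope-semistable, then $F$ is $H$-slope-stable. Thus generic classes are $v$-stabilizing.*
2. *Let $H_0,H_1$ be ample divisors, and suppose that $H_t=(1-t)H_0+tH_1$ is generic for $0<t\le1$. If $F$ is $H_0$-slope-stable, it is $H_1$-slope-stable. If $F$ is $H_1$-slope-stable, it is $H_0$-slope-semistable.*

Tensoring by a line bundle $D$ preserves slope-stability. It multiplies $v$ and $u$ by $e^D$, and this multiplication is an isometry. Hence, if no wall meets the closed segment $[H_0,H_1]$,
$$(S,H_0,v)\sim(S,H_1,v\,e^D).\tag{I.1.3}$$

**Deformations.** Let $c$ be ample on $S$, and set $\Lambda=H^2(S;\mathbb Z)$. We recall two standard results.

**(I.1.4) Local Torelli** [H2, Chs. 5–6]. *There is a smooth family of K3 surfaces $\mathcal S\to B$ over a smooth variety, with a relatively ample line bundle and with fiber $(S,c)$ at $0\in B$, whose Kodaira–Spencer map identifies $T_bB$ with $c^\perp\cap H^{1,1}(S_b)$.*

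Over a small ball $U\ni0$, identify $H^2(S_b;\mathbb Z)$ with $\Lambda$ and choose symplectic forms $\varphi_b$ depending holomorphically on $b$. A class $x\in\Lambda_{\mathbb R}$ has type $(1,1)$ exactly at the zeros of the function $f_x(b)=x\cdot\varphi_b$. At such a zero, $df_x$ is cup product with $x$. Thus:

$(*)$ *If $c,x_1,\dots,x_k$ are linearly independent real $(1,1)$-classes on $S_b$, then $df_{x_1},\dots,df_{x_k}$ are linearly independent at $b$.*

In particular a very general $b\in U$ has $\operatorname{Pic}(S_b)_{\mathbb Q}=\mathbb Qc$. Likewise, if $\ell\in\Lambda\setminus\mathbb Qc$ and $f_\ell$ has a zero in $U$, then a very general zero has $\operatorname{Pic}(S_b)_{\mathbb Q}=\mathbb Qc\oplus\mathbb Q\ell$.

**(I.1.5) Relative moduli** ([HL, Th. 4.3.7], [M1, Th. 1.17]). *Let $v=(r,c,s)$. The moduli spaces $\mathcal M_v(c)$ of the surfaces $S_b$ are the fibers of a projective morphism $\mathcal M\to B$. A simple torsion-free sheaf on $S_b$ with first Chern class $c$ has unobstructed deformations relative to $B$. In particular $\mathcal M\to B$ is smooth at stable sheaves.*

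**(I.1.6) Corollary.** *If $(S;r,c,s)$ is a triple and $U$ is small, then $(S_b;r,c,s)$ is an equivalent triple for every $b\in U$.*

**Proof.** The slope-stable locus is open in $\mathcal M$ and contains the fiber over $0$. By properness we may shrink $B$ so that this locus is all of $\mathcal M$. Then $\mathcal M\to B$ is smooth and projective.

Tautological sheaves $\mathcal E$ exist étale locally on $\mathcal M$, and are unique up to line bundles from the base. For $m\gg0$ the sheaves $\mathcal E\otimes\rho^*(\rho_*\mathcal E(m))^\vee$ glue to a relative quasi-tautological family. Its Chern character defines the Mukai maps of all the fibers, so these maps are locally constant. **q.e.d.**

### I.2. Changing $s$.

Let $(S;r,c,s)$ and $s'$ be as in Proposition (I.0.1). The following lemma concerns only the lattice $\Lambda$.

**(I.2.1) Lemma.** *Let $W\subset\{x\in\Lambda_{\mathbb R}\mid x\cdot c>0\}$ be an open cone containing an isotropic vector. There is a primitive class $\ell\in W\cap\Lambda$ such that:*

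1. *$\ell\equiv c\pmod{r\Lambda}$ and $\ell^2=2n-2+2rs'$;*
2. *every non-zero $\xi\in\Lambda\cap(\mathbb Qc+\mathbb Q\ell)$ with $(\xi\cdot c)(\xi\cdot\ell)\le0$ satisfies $\xi^2<-K$.*

**Proof.** First we find a primitive class $\ell_0$ satisfying Item 1. Primitive vectors of $\Lambda$ with the same square are conjugate under $O(\Lambda)$ [H2, Cor. 14.1.10]. So there are two orthogonal hyperbolic planes in $\Lambda$, with standard bases $e_1,f_1$ and $e_2,f_2$, such that $c=k(e_1+df_1)$ with $k>0$. Since $k$ is prime to $r$, we can write $s'-s=k\alpha+r\beta$ with $\alpha,\beta\in\mathbb Z$. Set
$$\ell_0=c+r(\alpha f_1+e_2+\beta f_2).$$
Then $\ell_0^2=c^2+2r(s'-s)=2n-2+2rs'$. From $\ell_0\cdot f_1=k$ and $\ell_0\cdot f_2=r$ we see that $\ell_0$ is primitive and not proportional to $c$.

Next we move $\ell_0$ into $W$. The quadric $x^2=0$ is non-degenerate and has a rational point, so its rational points are dense in its real points. Hence there is an isotropic $e\in W\cap\Lambda$, outside the span of $c$ and $\ell_0$, with $p:=e\cdot\ell_0\ne0$. Choose $\lambda\in\Lambda$ orthogonal to $c$ and $e$, but not to $\ell_0$.

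The space $\{e,\ell_0\}^\perp$ has signature $(2,18)$, so its intersection with $\lambda^\perp$ contains vectors of positive square and vectors of negative square. Thus we can choose $a\in r\Lambda$, orthogonal to $e,\ell_0,\lambda$, with $p\,a^2<0$. For a positive integer $j$ put
$$\ell=\ell_0+jp\,a-j^2p\,\frac{a^2}{2}\,e .$$
Then
$$\ell^2=\ell_0^2,\qquad \ell\cdot e=p,\qquad \ell\cdot\lambda=\ell_0\cdot\lambda,\qquad \ell\equiv\ell_0\pmod{rp\Lambda}.$$
So $\ell$ satisfies Item 1. It is primitive, because a prime dividing $\ell$ would divide $p$, and hence $\ell_0$. As $j\to\infty$, the vector $\ell/j^2$ tends to a positive multiple of $e$. Therefore $\ell\in W$ for large $j$, and $N:=c\cdot\ell$ tends to $+\infty$.

Finally we check Item 2 for large $j$. The integer $m=k\,|\ell_0\cdot\lambda|$ does not depend on $j$. Given $\xi$ as in Item 2, write $m\xi=xc+y\ell$. Pairing with $\lambda$ shows that $y\in k\mathbb Z$. Then $xc\in k\Lambda$, so $x\in\mathbb Z$. Since $c^2$, $\ell^2$ and $N$ are positive, the hypothesis on $\xi$ forces $xy<0$, that is $xy\le-1$. Expanding, we find
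$$0\ \ge\ m^2(\xi\cdot c)(\xi\cdot\ell)=Nm^2\xi^2-xy\,(N^2-c^2\ell^2).$$
For large $j$ this gives $m^2\xi^2\le-N+c^2\ell^2/N<-m^2K$. **q.e.d.**

**Proof of Proposition (I.0.1).** Let $U$ be as in Corollary (I.1.6), and set
$$W=\{x\in\Lambda_{\mathbb R}\setminus\mathbb Rc\ \mid\ x\cdot c>0,\ \ f_x\text{ has a zero in }U\}.$$
This cone is open, by $(*)$ and the implicit function theorem. It contains an isotropic vector, because $H^{1,1}(S;\mathbb R)$ has signature $(1,19)$. Let $\ell\in W$ be given by Lemma (I.2.1), and let $S'$ be the fiber over a very general zero of $f_\ell$. Then $\operatorname{Pic}(S')_{\mathbb Q}=\mathbb Qc\oplus\mathbb Q\ell$.

An irreducible curve $C\subset S'$ has $C^2\ge-2$ and $C\cdot c>0$, so $C\cdot\ell>0$ by Item 2 of the lemma. Since $\ell^2>0$, Nakai's criterion shows that $\ell$ is ample. Item 2 also says that no wall meets $[c,\ell]$.

By Item 1, $D=(\ell-c)/r$ is a line bundle on $S'$. We have $(r,c,s)e^D=(r,\ell,s')$, the last entry being determined by the Mukai square. Hence (I.1.6) and (I.1.3) give
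$$(S;r,c,s)\sim(S';r,c,s)\sim(S';r,\ell,s').$$
Now apply (I.1.6) to the last triple, and let $T$ be a very general small deformation of $(S',\ell)$. Since $\ell$ is primitive, $\operatorname{Pic}(T)=\mathbb Z\ell$. **q.e.d.**

### I.3. Exchanging $r$ and $s$.

Let $T,\ell,r,s$ be as in Proposition (I.0.2). Put $v=(r,\ell,s)$, $w=(s,\ell,r)$ and $\mathcal O=\mathcal O_T$. There are no walls, so $\ell$ is stabilizing for both vectors.

Define the degree of a sheaf by $c_1(A)=(\deg A)\ell$. For a torsion-free sheaf $F$ of degree one, each of the following conditions is equivalent to slope-stability:

- every subsheaf of positive degree has the same rank as $F$ (and then it has finite colength);
- every non-zero torsion-free quotient has positive degree.

**(I.3.1) Remark.** *A torsion-free sheaf $I$ of degree $\le0$ which is generically generated by global sections is trivial.* Indeed, suitable sections give an injection $\mathcal O^{k}\to I$ with $k=\operatorname{rk}I$. The cokernel is torsion of degree $\le0$, hence of finite length. Thus $\mathcal O^k\subset I\subset I^{\vee\vee}=\mathcal O^k$.

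**(I.3.2) Lemma.** *Let $[F]\in\mathcal M_v(\ell)$. Then $H^1(F)=H^2(F)=0$, and the evaluation map $H^0(F)\otimes\mathcal O\to F$ has cokernel of finite length.*

**Proof.** By stability $H^2(F)^\vee=\operatorname{Hom}(F,\mathcal O)=0$. If $H^1(F)\neq0$, Serre duality gives a non-split extension
$$0\to\mathcal O\to E\to F\to0 .$$
We claim that $E$ is stable. Otherwise some $A\subset E$ has positive degree and rank at most $r$. Its image in $F$ has positive degree, hence finite colength. Comparing ranks, we see that $A$ injects into $F$, so the extension splits over $A\subset F$. But the map $\operatorname{Ext}^1(F,\mathcal O)\to\operatorname{Ext}^1(A,\mathcal O)$ is injective, because $\operatorname{Ext}^1(F/A,\mathcal O)=H^1(F/A)^\vee=0$. This contradiction proves the claim.

Thus $E$ is simple, and $\langle v(E),v(E)\rangle=\dim\operatorname{Ext}^1(E,E)-2\ge-2$. On the other hand $v(E)=(r+1,\ell,s+1)$ has square $2n-4-2(r+s)\le-4$. We conclude that $H^1(F)=0$.

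Let $I$ be the image of the evaluation map. Then $h^0(I)=\chi(F)=r+s>\operatorname{rk}I$, so $I$ is not trivial. By (I.3.1) it has positive degree, hence finite colength. **q.e.d.**

For $[F]\in\mathcal M_v(\ell)$ put $V=H^0(F)$. Let $C(F)$ be the complex $[V\otimes\mathcal O\to F]$, placed in degrees $0$ and $1$. Writing $\mathbb D=R\mathcal Hom(-,\mathcal O)$, we set $\Phi(F)=\mathbb D\,C(F)$. When $F$ is locally free and globally generated, this is the dual of the kernel of evaluation. Since our hypotheses are symmetric in $r$ and $s$, the same definition applies to $\mathcal M_w(\ell)$.

**(I.3.3) Lemma.** *$G=\Phi(F)$ is a stable sheaf with Mukai vector $w$, and $\Phi(G)\cong F$.*

**Proof.** Choose a vector bundle $P_1$ surjecting onto $F$. The kernel $P_0$ of $(V\otimes\mathcal O)\oplus P_1\to F$ is locally free, because $F$ is torsion-free on a smooth surface. The complex $C(F)$ is quasi-isomorphic to $[P_0\to P_1]$, and by (I.3.2) this map is onto away from a finite set. Hence $G$ is a sheaf, with resolution
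$$0\to P_1^\vee\to P_0^\vee\to G\to0.\tag{I.3.4}$$
It is locally free away from a finite set, and by (I.3.4) it has no non-zero subsheaf of finite length. So it is torsion-free. Its Mukai vector is $\big((r+s)(1,0,1)-v\big)^*=w$.

Dualizing the exact triangle $C(F)\to V\otimes\mathcal O\to F$, we obtain an exact triangle
$$\mathbb DF\to V^\vee\otimes\mathcal O\to G .\tag{I.3.5}$$
The second map is onto wherever $F$ is locally free, so $G$ is generically generated by global sections. Furthermore
$$\operatorname{Hom}(G,\mathcal O)=\mathbb H^0(C(F))=\ker\big(V\to H^0(F)\big)=0 .$$
By (I.3.1), $G$ has no non-zero torsion-free quotient of degree $\le0$. Thus $G$ is stable.

Finally $\mathbb H^i(\mathbb DF)=H^{2-i}(F)^\vee$ vanishes for $i=0,1$. So (I.3.5) identifies $V^\vee$ with $H^0(G)$, and its second map with evaluation. Hence $C(G)\cong\mathbb DF$, and $\Phi(G)\cong F$. **q.e.d.**

**Proof of Proposition (I.0.2).** Let $\mathcal F$ be a flat family of sheaves from $\mathcal M_v(\ell)$, or of direct sums of such sheaves. By (I.3.2), $\mathcal V=\rho_*\mathcal F$ is locally free and commutes with base change. Put $\mathcal G=\mathbb D[\rho^*\mathcal V\to\mathcal F]$. As in (I.3.4), $\mathcal G$ is the cokernel of a map of vector bundles which is injective, as a map of sheaves, on each fiber of $\rho$. So $\mathcal G$ is a flat family, obtained by applying $\Phi$ fiberwise.

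Thus $\Phi$ defines morphisms in both directions between $\mathcal M_v(\ell)$ and $\mathcal M_w(\ell)$. These spaces are smooth, and by (I.3.3) the two morphisms are inverse to each other.

If $\mathcal F$ is quasi-tautological, so is $\mathcal G$. Let $u$ and $u'$ be their Künneth components as in Subsection I.1. From $ch(\mathcal G)^*=\rho^*ch(\mathcal V)-ch(\mathcal F)$ and (I.1.1) we get
$$(-u'_0,u'_1,-u'_2)=(u_0+u_2,\,0,\,u_0+u_2)-(u_0,u_1,u_2).$$
In other words $u'=-g(u)$, where $g$ is the isometry exchanging the first and last entries of a vector. Since $g(v)=w$, Formula (I.1.1) gives $\theta_w\circ g=-\theta_v$. **q.e.d.**

## II. Proof of the main theorem.

**The Hilbert scheme.** Let $T$ be a projective K3 surface and $\mathcal Z\subset T\times T^{[n]}$ the universal subscheme. For $\beta\in H^2(T)$ put $i(\beta)=\rho_*([\mathcal Z]\cdot\beta)$. Beauville [B, §§6, 9] proved that $T^{[n]}$ is irreducible symplectic, that $i$ is injective, and that
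$$H^2(T^{[n]};\mathbb Z)=i\big(H^2(T;\mathbb Z)\big)\oplus\mathbb Z\delta .$$
Here $2\delta$ is the class of the divisor of non-reduced subschemes. His form takes the value $\beta^2-2(n-1)a^2$ on $i(\beta)+a\delta$. The discriminant of $\mathcal Z\to T^{[n]}$ vanishes simply along that divisor, so $\delta=-c_1(\rho_*\mathcal O_{\mathcal Z})$.

The moduli space for $v_0=(1,0,1-n)$ is $T^{[n]}$, with tautological family $I_{\mathcal Z}$. Since $ch(I_{\mathcal Z})=1-[\mathcal Z]+\cdots$, we have $u_0=0$ and $u_1\cdot\beta=-i(\beta)$. By (I.1.1), $u_2=\delta$. The lattice $v_0^\perp$ consists of the vectors $(a,\beta,(n-1)a)$. Such a vector has square $\beta^2-2(n-1)a^2$, and
$$\theta_{v_0}\big(a,\beta,(n-1)a\big)=-i(\beta)-a\delta .$$
Thus Theorem (1) holds for $v_0$.

**Generic polarizations.** Let $(S,H,v)$ be a triple with $H$ generic, and write $v\,e^{NH}=(r,\tilde c,\tilde s)$. The ray through $\tilde c=c+rNH$ tends to the ray through $H$ as $N\to\infty$. So for large $N$ the class $\tilde c$ is ample and no wall meets $[H,\tilde c]$. By (I.1.3), $(S,H,v)\sim(S;r,\tilde c,\tilde s)$. Applying Propositions (I.0.1) and (I.0.2) alternately, we get
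$$(S;r,\tilde c,\tilde s)\sim(T';r,\ell',n)\sim(T';n,\ell',r)\sim(T;n,\ell,1)\sim(T;1,\ell,n).$$
Tensoring by $-\ell$ turns the last triple into $(T,\ell,v_0)$. This proves Theorem (1) for generic $H$.

**Polarizations on a wall.** The following is deduced in the Appendix from the case just proved.

**(II.1) Lemma.** *Let $v$ be as in Theorem (1). Then $\mathcal M_v(H)\neq\emptyset$ for every ample $H$.*

Let $H$ be any $v$-stabilizing divisor. By local finiteness there is an ample divisor $H'$ such that no wall meets the half-open segment $(H,H']$. By (I.1.2), $\mathcal M_v(H)$ is the open subset of $\mathcal M_v(H')$ parametrizing $H$-slope-stable sheaves. This subset is projective and non-empty, and we have shown that $\mathcal M_v(H')$ is connected. So the two spaces coincide, and so do their Mukai maps. Theorem (1) follows. **q.e.d.**

## III. Appendix.

For a subsheaf $A\subset F$ of rank $r_A$, with $0<r_A<r$, put $\xi_A=r\,c_1(A)-r_A\,c$. Since no prime divides both $r$ and $c$, we have $\xi_A\neq0$. The sheaf $F$ is $H$-slope-stable if $\xi_A\cdot H<0$ for all such $A$, and $H$-slope-semistable if $\xi_A\cdot H\le0$ for all such $A$.

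**Proof of Lemma (I.1.2).** Suppose that $F$ is $H$-slope-semistable and that $\xi_A\cdot H=0$. We may take $Q=F/A$ torsion-free, and then $A$ and $Q$ are slope-semistable. Bogomolov's inequality [HL, Th. 3.4.1] says that $\Delta=c_1^2-2\operatorname{rk}\cdot\, ch_2$ is non-negative on slope-semistable torsion-free sheaves. Hence
$$\frac{\xi_A^2}{r\,r_Ar_Q}=\frac{\Delta(A)}{r_A}+\frac{\Delta(Q)}{r_Q}-\frac{\Delta(F)}{r}\ \ge\ -\frac{2n-2+2r^2}{r}.$$
Thus $\xi_A^2\ge-K$, while $\xi_A^2<0$ by the Hodge index theorem. So $H$ lies on a wall. This proves Item 1.

Now suppose that $F$ is slope-stable for $H_0$ but not for $H_1$. Consider the subsheaves $A$ with $b:=\xi_A\cdot H_1\ge0$, and put $a=-\xi_A\cdot H_0$. The function $\xi_A\cdot H_t$ vanishes at $t=a/(a+b)\in(0,1]$. Here $a$ is a positive integer, and $b$ takes finitely many values because slopes of subsheaves of $F$ are bounded above. So there is a least such $t$. For this $t$ the sheaf $F$ is $H_t$-slope-semistable but not $H_t$-slope-stable, contradicting Item 1.

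Finally let $F$ be $H_1$-slope-stable. By what we just proved it is $H_t$-slope-stable for all rational $t\in(0,1]$. Letting $t\to0$, we see that it is $H_0$-slope-semistable. **q.e.d.**

**Proof of Lemma (II.1).** We use Langton's elementary modifications [L], in a family to which $H$ need not extend. Tensoring by a multiple of $H$ preserves Gieseker semistability, so we may assume that $c$ is ample.

Let $B$ be as in (I.1.4). Choose $\kappa\in T_0B$ outside the countably many hyperplanes $D^\perp$, where $D\in\operatorname{Pic}(S)\setminus\mathbb Qc$. Let $R=\mathbb C[[t]]$, and let $\mathcal S_R$ be the pull-back of $\mathcal S$ to an arc $\operatorname{Spec}R\to B$ with tangent vector $\kappa$. The obstruction to extending a line bundle $D$ modulo $t^2$ is $\kappa\cdot D$. So only rational multiples of $c$ extend modulo $t^2$.

Call an $R$-flat coherent sheaf $\mathcal F$ on $\mathcal S_R$ *admissible* if $F=\mathcal F/t\mathcal F$ is torsion-free and $H$-slope-semistable, with Mukai vector $v$. Admissible sheaves exist. Indeed, take $H'$ such that no wall meets $(H,H']$. The generic case of Theorem (1) provides $[F]\in\mathcal M_v(H')$. This sheaf is simple, and it is $H$-slope-semistable by (I.1.2). It extends over $R$ by (I.1.5) and Grothendieck's existence theorem.

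For admissible $\mathcal F$, let $A\subset F$ be the maximal destabilizing subsheaf for Gieseker $H$-stability. It has the same slope as $F$. So its reduced Hilbert polynomial $p_A$ is determined by the number $\chi(A)/r_A$, which lies in $\frac1{r!}\mathbb Z$ and is at least $\chi(F)/r$. Choose $\mathcal F$ so that the pair $(\chi(A)/r_A,\ r_A)$ is lexicographically minimal. We claim that $A=F$, which proves the lemma.

Suppose that $Q=F/A\ne0$. Then $Q$ is torsion-free and slope-semistable, of the same slope as $F$. Let $\mathcal F'=\ker(\mathcal F\to Q)$. Its special fiber is an extension
$$0\to Q\to F'\to A\to0,$$
where $Q$ is embedded as $t\mathcal F/t\mathcal F'$. Thus $\mathcal F'$ is admissible, and by minimality the maximal destabilizing subsheaf $A'\subset F'$ has $p_{A'}\ge p_A$.

Non-zero subsheaves of $Q$ have reduced Hilbert polynomial $<p_A$, and those of $A$ have reduced Hilbert polynomial $\le p_A$. It follows that $A'\cap Q=0$ and $p_{A'}=p_A$. Minimality now gives $r_{A'}\ge r_A$. So $A'\to A$ is an injection of sheaves with the same Hilbert polynomial, and $F'=Q\oplus A'$.

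Let $\mathcal F''\subset\mathcal F'$ be the inverse image of $A'$. The splitting says that
$$\mathcal F''+t\mathcal F=\mathcal F',\qquad \mathcal F''\cap t\mathcal F=t\mathcal F' .$$
Hence $\mathcal Q=\mathcal F/\mathcal F''$ is killed by $t^2$, we have $\mathcal Q/t\mathcal Q=Q$, and multiplication by $t$ maps $Q$ isomorphically onto $t\mathcal Q$. That is, $\mathcal Q$ is a flat extension of $Q$ modulo $t^2$. Its determinant extends $\det Q$, so $c_1(Q)\in\mathbb Qc$, and therefore $\xi_A\in\mathbb Qc$. Since $\xi_A\cdot H=0$, this forces $\xi_A=0$, a contradiction. **q.e.d.**
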